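\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title[Lie nilpotent algebras of index three]{On the defining relations of
universal Lie nilpotent algebras of index three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix a field $K$ of characteristic different from $2$ and $3$. All algebras
other than Lie algebras will be associative, unital, and defined over $K$.
For an algebra $A$, put $[a,b]=ab-ba$, $L_1(A)=A$ and
$L_{i+1}(A)=[A,L_i(A)]$, and write $M_i(A)$ for the ideal $AL_i(A)A$.
If $A_n$ is the free algebra on $x_1,\ldots,x_n$, we set
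$M_{n,i}=M_i(A_n)$ and $Q_{n,i}=A_n/M_{n,i}$. Thus $Q_{n,4}$ is the
universal $n$-generated algebra in which all triple commutators are
central, i.e. which is Lie nilpotent of index three.

For $K=\mathbb C$, Etingof, Kim and Ma \cite[Theorem 4.3]{EKM} found
defining relations for $Q_{n,4}$ and for a related commutative algebra
$\Lambda_{n,4}$. The relations for $Q_{n,4}$ go back to Volichenko
\cite{Vo}; see also \cite{Go}, and \cite{DK1} for the history and for
arbitrary ground rings. The purpose of this note is to give a short proof
of both presentations (Theorem \ref{main}). The presentation of $Q_{n,4}$
will be derived from the Leibniz rule and the Jacobi identity, and that of
$\Lambda_{n,4}$ needs in addition only the Poincar\'e--Birkhoff--Witt (PBW)
theorem.

There are two things to do. The first is to show that the relations hold,
and the main point here is that $[[a,b],c][d,e]=0$ in $Q_{n,4}$. In
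\cite{EKM} this is obtained from an explicit thirteen-term linear
combination. The shortest argument we have found in the literature is in
Krasilnikov's paper \cite[Lemmas 2.1 and 2.2]{Kr}, where it is traced to
\cite{La2,Vo,Go}; see also \cite{DK2,DiK}. It extracts two skew-symmetries
of this product from two Leibniz expansions, with four and eight terms, and
finishes with the Jacobi identity. We finish in the same way, but observe
that the second expansion is unnecessary: the second skew-symmetry is a
formal consequence of the first. All the relations then come from a single
application of the Leibniz rule, formula (\ref{leib}) below.

The second is to show that the relations suffice. As in \cite{EKM}, we do
this by dividing by a central ideal. At this point \cite{EKM} appeals to
the presentation of $Q_{n,3}$, which is due to Latyshev \cite{La1} and to
Feigin and Shoikhet \cite{FS}. That presentation can be proved by realizing
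$Q_{n,3}$ in differential forms \cite{FS,AE}, and it can be bypassed by
expanding commutators of monomials \cite{DiK}. We prove what is needed in
a few lines, by noticing that
$\operatorname{ad}(x_j)\operatorname{ad}(x_k)$ is a derivation which kills
the generators.

\section{The Lie filtration}

Let $\ell_n$ be the free Lie algebra on $x_1,\ldots,x_n$, and
$\ell_n'=[\ell_n,\ell_n]$. The PBW filtration of $A_n=U(\ell_n)$ induces a
filtration on each quotient of $A_n$, called the Lie filtration. The
commutative algebra $\Lambda_{n,4}$ is by definition the image of
$\Sym\ell_n'$ under the surjection $\Sym\ell_n=\gr A_n\to\gr Q_{n,4}$.

In any algebra with generators $x_i$ we write
$$
y_{ij}=[x_i,x_j],\qquad z_{ijk}=[y_{ij},x_k],\qquad
s_{ijkl}=y_{ij}y_{kl}+y_{ik}y_{jl}.
$$
Let $\g$ be the quotient of $\ell_n$ by the relations $[x_i,z_{jlm}]=0$,
i.e. by its part of degree $\ge 4$. Then $\g'=[\g,\g]$ is abelian. As a
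vector space it is the part of $\ell_n$ of degrees $2$ and $3$, so it is
spanned by $y_{ij},z_{ijk}$, subject only to skew-symmetry and the Jacobi
identity:
\begin{equation}\label{lin}
y_{ij}=-y_{ji},\qquad z_{ijk}=-z_{jik},\qquad z_{ijk}+z_{jki}+z_{kij}=0.
\end{equation}
Put $U=U(\g)$ and $S=U(\g')=\Sym\g'\subset U$. The following lemma is a
form of the usual reduction to proper polynomials, cf.
\cite[Section 4.3]{Dr} and \cite[Section 2]{DK1}.

\begin{lemma}\label{pbw}
Let $J$ be an ideal of $S$, homogeneous for the grading
$S=\bigoplus_m\Sym^m\g'$, such that $[x_i,J]\subset J$ for all $i$. Then
$UJ$ is a two-sided ideal of $U$, and
$\gr(U/UJ)=K[x_1,\ldots,x_n]\otimes S/J$.
\end{lemma}

\begin{proof}
The ideal is two-sided because $Jx_i\subset x_iJ+J$. By the PBW theorem,
$U=\bigoplus_\alpha x^\alpha S$, where
$x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$, and the $d$-th term of the
filtration is the sum of the spaces $x^\alpha\Sym^m\g'$ with
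$|\alpha|+m\le d$. Since
$UJ=\bigoplus_{\alpha,m}x^\alpha(J\cap\Sym^m\g')$, we get
$\gr(UJ)=K[x_1,\ldots,x_n]\otimes J$.
\end{proof}

\section{Products of commutators}

In every algebra we have $[b,bc]=b[b,c]$. Applying the derivation
$[a,\cdot\,]$ to this equality, we obtain
\begin{equation}\label{leib}
[a,b][b,c]=[a,[b,bc]]-b[a,[b,c]].
\end{equation}

\begin{proposition}\label{prod}
An algebra $A$ with $L_4(A)=0$ satisfies the identities
$$
[[a,b],c][d,e]=0,\qquad \bigl([a,b][c,d]+[a,c][b,d]\bigr)[e,f]=0.
$$
\end{proposition}

\begin{proof}
Let $T(a,b,c,d,e)=[[a,b],c][d,e]$. This function is skew in the arguments
$1,2$ and in the arguments $4,5$. Commutators in $A$ commute with each
other, since $[L_2(A),L_2(A)]\subset L_4(A)$. So the right side of
(\ref{leib}) vanishes when $a$ is a commutator, which means that
\begin{equation}\label{alt}
T(a,b,c,c,e)=0.
\end{equation}
Therefore $T$ is skew in its last three arguments.

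Now fix $a$, and let $t(b,c,e)=T(a,b,c,a,e)$. We have just seen that $t$ is
skew in $c,e$. It is also symmetric in $b,c$, since by the Jacobi identity
and (\ref{alt})
$$
t(b,c,e)-t(c,b,e)=[a,[b,c]][a,e]=-T(b,c,a,a,e)=0.
$$
A trilinear map with these two properties is zero. (This is the classical
braid lemma: the cyclic shift of the arguments changes the sign, while its
cube is the identity.) Hence $T$ is skew in the arguments $1,4$ as well,
and so in all five. The three terms of the Jacobi identity
$$
T(a,b,c,d,e)+T(b,c,a,d,e)+T(c,a,b,d,e)=0
$$
are then equal, and $T=0$.

Finally, $T=0$ and (\ref{leib}) give $[a,b][b,d][e,f]=0$. Linearizing in
$b$, we get the second identity.
\end{proof}

\section{Generators and relations for $Q_{n,4}$}

We start with the statement underlying the presentation of $Q_{n,3}$
in \cite{La1,FS}.

\begin{lemma}\label{three}
Let $C$ be an algebra generated by $x_1,\ldots,x_n$, in which all $y_{ij}$
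are central and all $s_{ijkl}$ vanish. Then $L_3(C)=0$.
\end{lemma}

\begin{proof}
Let $D_j=[x_j,\cdot\,]$. As the $y_{ij}$ are central, the Leibniz rule shows
that $D_j(a)=\sum_p a_py_{jp}$, with coefficients $a_p\in C$ depending on
$a$ but not on $j$. Hence for $a,b\in C$
$$
D_j(a)D_k(b)+D_k(a)D_j(b)=-\sum_{p,q}a_pb_qs_{pjkq}=0.
$$
This says that $D_jD_k$ is a derivation. It kills the generators, so it is
zero. Thus the spaces $[x_k,C]$ are central. They span $L_2(C)$, by the
identity $[ab,c]=[a,bc]+[b,ca]$ and induction on the length of a monomial
in the first argument.
\end{proof}

We can now prove the theorem of \cite{EKM}.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] The elements
\begin{equation}\label{rel}
[x_i,z_{jlm}],\qquad y_{ij}z_{klm},\qquad
y_{ij}y_{kl}y_{mp}+y_{ik}y_{jl}y_{mp}
\end{equation}
generate $M_{n,4}$ as a two-sided ideal of $A_n$.
\item[(ii)] As a commutative algebra, $\Lambda_{n,4}$ has generators
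$y_{ij},z_{ijk}$ and defining relations {\rm(\ref{lin})} together with
\begin{equation}\label{relL}
y_{ij}z_{klm}=0,\qquad z_{ijp}z_{klm}=0,\qquad
y_{ij}y_{kl}y_{mp}+y_{ik}y_{jl}y_{mp}=0.
\end{equation}
\end{enumerate}
\end{theorem}

Since the $y_{ij}$ are skew and commute modulo the elements
$[x_i,z_{jlm}]$, the cubic relations amount to the skew-symmetry of
$y_{ij}y_{kl}y_{mp}$ in all six indices.

\begin{proof}
(i) The elements (\ref{rel}) vanish in $Q_{n,4}$, by the centrality of
triple commutators and Proposition \ref{prod}. It remains to show that the
quotient $B$ of $A_n$ by these elements has $L_4(B)=0$.

Let $N$ be the space of central elements of $B$ which annihilate all
$y_{ij}$. It is an ideal. Indeed, for $w\in N$ and $b\in B$, the element
$wb=bw$ annihilates all $y_{ij}$, and $[x_j,wb]=w[x_j,b]=0$ because
$[x_j,b]\in\sum_p By_{jp}B$. The first two families in (\ref{rel}) say that
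$z_{ijk}\in N$. Consequently
$$
[y_{ij}y_{kl},x_m]=z_{ijm}y_{kl}+y_{ij}z_{klm}=0,
$$
so the third family says that $s_{ijkl}\in N$. Lemma \ref{three}, applied to
$B/N$, now gives $L_3(B)\subset N$. As $N$ is central, $L_4(B)=0$.

(ii) Let $J\subset S$ be the ideal generated by the left sides of
(\ref{relL}); it is homogeneous. The derivation $[\,\cdot\,,x_p]$ of $S$
sends $y_{ij}$ to $z_{ijp}$ and kills $z_{klm}$. So it sends
$y_{ij}z_{klm}$ to $z_{ijp}z_{klm}$, kills the latter, and sends any product
of three $y$'s into the ideal generated by the $y_{ij}z_{klm}$. Thus Lemma
\ref{pbw} applies to $J$. Moreover, the two-sided ideal $UJ$ is generated by
the first and third families in (\ref{relL}), the second being obtained from
the first by commutation. By (i), $U/UJ=Q_{n,4}$. Therefore
$$
\gr Q_{n,4}=K[x_1,\ldots,x_n]\otimes S/J,
$$
and $\Lambda_{n,4}=S/J$, which is the required presentation.
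\end{proof}

\begin{remark}
It is known that (i) holds over every commutative ring containing $1/3$
\cite{DK1}, and fails over $\mathbb Z$ for $n\ge 5$
\cite[Theorem 1.1]{Kr}. Our proof of (i) divides by $2$ only in the braid
lemma, and this can be avoided. Namely, when $L_4(A)=0$, the commutator of
(\ref{leib}) with $d$ reads
$$
T(a,b,d,b,c)+T(b,c,d,a,b)=T(b,c,a,b,d).
$$
The last two terms are equal, since $T$ is skew in its last three arguments.
So $T(a,b,d,b,c)=0$, and $T$ is again skew in all five arguments. This is
the second skew-symmetry in the form used in \cite{Kr}. With this change,
the proof of (i) works over any commutative ring containing $1/3$.
\end{remark}

\end{document}
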